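\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathbb D}
\newcommand{\J}{\mathscr J}
\newcommand{\g}{\bar g}
\newcommand{\p}{\partial}
\newcommand{\pr}{\preccurlyeq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}

\title[Nearly parallel waves and recovery of the potential]
{Nearly parallel waves and the recovery of the potential in a cubic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feizmohammadi and Oksanen that, on a
globally hyperbolic Lorentzian manifold, the local source to solution map of
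$(\Box_{\g}+V)u+u^3=f$ determines $V$ in the causal diamond. Three geometric
optics waves of frequency of order $\tau$ are sent along one null geodesic, at
mutual angles of order $\tau^{-1/2}$. Their product has a uniform limit that is
independent of $V$. Testing against these limits determines a solution of the
linear equation pointwise, and $V$ is read off from that equation. The proof
uses no Gaussian beams, stationary phase, microlocal analysis or subleading
asymptotics.
\end{abstract}

\tableofcontents

\section{Introduction}

It was discovered by Kurylev, Lassas and Uhlmann \cite{KLU} that waves
interacting through a non-linearity can serve as artificial sources in regions
to which an observer has no access. They used such sources to find the
conformal class of a Lorentzian metric from local measurements. The method was
extended to coefficients of non-linear terms in \cite{LUW}, and to first order
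coefficients by Chen, Lassas, Oksanen and Paternain \cite{CLOP}, who observed
that three nearly parallel waves are enough when the non-linearity is cubic.

Feizmohammadi and Oksanen \cite{FO} then recovered the potential $V$ in
$(\Box_{\g}+V)u+u^3=f$ on an arbitrary globally hyperbolic manifold. The
difficulty is that $V$ does not affect a high frequency wave to leading order.
In \cite{FO}, the integral of a product of four Gaussian beams is expanded to
its second term by stationary phase. That term contains integrals of $V$ over
four null segments, one of which is isolated by a further limit and then
differentiated. The later proofs known to us also find $V$ in a subleading
term. Chen, Lu and Zhang use a lower order symbol calculus to obtain stability
in Minkowski space \cite{CLZ1} and to treat general non-linearities in the
absence of cut points \cite{CLZ2}. Lassas, Liimatainen, Pohjola and Tyni
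\cite{LLPoT} develop an interaction calculus for Gaussian beams that covers
quadratic non-linearities and unknown sources.

The present paper proves the theorem of \cite{FO}, with the same hypotheses
(Theorem~\ref{t2} below), from leading order terms alone. In \cite{FO} the
frequency $\tau$ tends to infinity first, and the angle $\theta$ between the
incoming waves tends to zero afterwards. We keep $\lambda=\tau\theta^2$ fixed
instead. Then the product of the three incoming waves converges uniformly to a
known smooth function. The fourth wave $u$, which represents the receiver,
stays fixed in this limit and so retains its full dependence on $V$. Varying
$\lambda$ gives a Fourier transform of $u$ along each ray. Hence $u$ is
determined, and $V=-\Box_{\g}u/u$ wherever $u\neq0$ outside the measurement
set.

Real phases are sufficient for this argument. Thus the Fermi coordinates, the
Riccati equation, the Gaussian beams, the stationary phase expansion and the
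computation of subleading amplitudes are all dispensed with. In their place we
use the Gauss lemma, the classical WKB construction \cite{Lax}, and the
injectivity of the Fourier transform on the line. The one additional geometric
input is that a null geodesic ceases to be achronal after a conjugate point.

Several ingredients are borrowed. The three-fold linearization and the
triple of nearly parallel directions come from \cite{CLOP,FO}. Generating
prescribed waves by cutting off approximate solutions is as in \cite{FO}, and
our choice of null geodesics adapts the earliest observation times of
\cite{KLU,FO}. We mention also two related ideas that were used to find the
coefficient of a non-linear term. In \cite{FO2}, several solutions of an
elliptic equation concentrate on a single geodesic and yield a family of
weighted integrals along it. In \cite{LLPT}, one solution is kept fixed as a
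smooth weight while the others vary. What we have not found in the literature
is the limit with $\tau\theta^2$ fixed, and its use to determine the fixed
solution itself.

\section{The case of Minkowski geometry}\label{sec_min}

We begin with the flat case, where the phases are explicit. This section
only displays the main computation. The complete proof, which covers this
case, is in Sections~\ref{sec_lor}--\ref{sec_proof} and makes no use of it.

Write $(t,x')=(t,x^1,\dots,x^n)$ for points of $\R^{1+n}$, $n\geq2$, and let
$\mho=(0,T)\times B(0,r)$. For a smooth potential $V$ and a small source $f$
supported in $\mho$, put $L_Vf=u|_\mho$, where
\[
(\p_t^2-\Delta+V)u+u^3=f \quad\text{in }(0,T)\times\R^n,
\qquad u=\p_tu=0\quad\text{at }t=0.
\]
The points that can both receive a signal from $\mho$ and return one form the
set
\[
\D=\{(t,x') : 0<t<T,\ |x'|<r+\min(t,T-t)\}.
\]

\begin{theorem}[\cite{FO}]\label{t1}
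If $V_1,V_2\in C^\infty(\R^{1+n})$ and $L_{V_1}=L_{V_2}$, then $V_1=V_2$ on
$\D$.
\end{theorem}

Let $G_j^+f$ and $G_j^-f$ solve $(\p_t^2-\Delta+V_j)u=f$ with zero Cauchy data
at $t=0$ and at $t=T$, respectively. Linearization (Lemma~\ref{lem_lin}) shows
that $V_1=V_2$ on $\mho$, and that for $h,f_1,f_2,f_3\in C_c^\infty(\mho)$ the
integral of
\begin{equation}\label{flat_product}
(G_j^-h)(G_j^+f_1)(G_j^+f_2)(G_j^+f_3)
\end{equation}
is the same for $j=1$ and $j=2$.

\subsection{Geometric optics and source terms}
Take a light ray issuing from $(t_0,y)\in\mho$, and rotate the coordinates so
that its spatial direction is $e_1$. Set
$\omega_\theta=e_1\cos\theta+e_2\sin\theta$ and
\[
\phi_\theta=t-\omega_\theta\cdot x',\qquad
A_\theta=\chi(t)\,\eta\big(x'-(t-t_0)\omega_\theta\big).
\]
Here $\eta$ is a smooth function supported near $y$, and $\chi$ rises from $0$
to $1$ just before the time $t_0$. The construction in Lemma~\ref{lem_source},
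applied to these phases, gives sources $f_{\theta,\tau}\in C_c^\infty(\mho)$
such that
\[
G_j^+f_{\theta,\tau}=e^{i\tau\phi_\theta}A_\theta+O(|\tau|^{-1}),\qquad j=1,2,
\]
uniformly for $0\leq t\leq T$ and small $\theta$.

\subsection{Three-parameter family of sources}
Fix a real $\lambda\neq0$ and let $\tau=\lambda/\theta^2$. We choose
$f_{\theta,\tau}$, $f_{-\theta,\tau}$ and $f_{0,-2\tau}$ as the sources
$f_1,f_2,f_3$. As $\theta\to0$,
\[
\tau(\phi_\theta+\phi_{-\theta}-2\phi_0)
=\lambda\,\frac{2(1-\cos\theta)}{\theta^2}\,x^1\longrightarrow\lambda x^1 .
\]
So the product of the last three factors in \eqref{flat_product} tends
uniformly to $e^{i\lambda x^1}A_0^3$, for both potentials.

\subsection{Recovery of $V$}
It follows that $w=G_1^-h-G_2^-h$ is orthogonal to $e^{i\lambda x^1}A_0^3$.
Concentrating $\eta$ at $y$, we obtain
\[
\int_0^T w\big(t,y+(t-t_0)e_1\big)\,\chi(t)^3e^{i\lambda t}\,dt=0,
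\qquad\lambda\neq0.
\]
Hence $w$ vanishes on the ray for $t>t_0$. These rays cover $\D$, so
$G_1^-h=G_2^-h$ on $\D$, and comparing the two equations gives
$(V_1-V_2)G_1^-h=0$ there. For each $p\in\D$, a geometric optics wave sent
backwards from $\mho$ through $p$ provides an $h$ with $G_1^-h(p)\neq0$.

\section{The case of globally hyperbolic Lorentzian geometries}\label{sec_lor}

Let $(\M,\g)$ be a smooth globally hyperbolic Lorentzian manifold of dimension
$1+n$, $n\geq2$, and signature $(-,+,\dots,+)$. As in \cite{FO}, we fix a
splitting
\[
\M=\R\times M,\qquad \g=-\beta(t,x')\,dt^2+g(t,x'),
\]
in which $\beta>0$, the level sets of $t$ are spacelike Cauchy hypersurfaces,
and $\p_t$ points to the future. We denote $\g$ and its dual by
$\langle\cdot,\cdot\rangle$, and set $\Box_{\g}=-\operatorname{div}\nabla$. The
notation $x\ll y$ means that a future pointing timelike curve runs from $x$ to
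$y$, and $x\pr y$ means that $x=y$ or that a future pointing causal curve does.
The causal future and past of a set $S$ are $\J_+(S)$ and $\J_-(S)$. Given
$T>0$ and a bounded open set $\mathcal O\subset M$, let
\[
\M_T=[0,T]\times M,\qquad \mho=(0,T)\times\mathcal O,\qquad
\D=\J_+(\mho)\cap\J_-(\mho).
\]

Let $V\in C^\infty(\M)$. For $f$ in a small neighbourhood $\mathscr C$ of zero
in $C_c^\kappa(\mho)$, with $\kappa$ large, the problem
\begin{equation}\label{nonlin}
\Box_{\g}u+Vu+u^3=f\quad\text{in }(0,T)\times M,\qquad
u=\p_tu=0\quad\text{at }t=0,
\end{equation}
has a unique small solution, and the source to solution map is
$L_Vf=u|_\mho$.

\begin{theorem}[\cite{FO}]\label{t2}
Let $V_1,V_2\in C^\infty(\M)$. If $L_{V_1}f=L_{V_2}f$ for all
$f\in\mathscr C$, then $V_1=V_2$ on $\D$.
\end{theorem}

The potentials may be complex, and the hypothesis is needed only for real $f$.
We write $P_j=\Box_{\g}+V_j$. Apart from the usual energy estimates, we rely on
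three textbook facts.

\begin{itemize}
\item[(F1)] The relation $\ll$ is open. Each of $x\ll y\pr z$ and
$x\pr y\ll z$ implies $x\ll z$. If $x\not\ll y$, then every future pointing
causal curve from $x$ to $y$ is a reparametrized null geodesic, and none of its
interior points is conjugate to an end point. See
\cite[Propositions 10.46 and 10.48, and Chapter 14]{ON}.
\item[(F2)] If $S$ is compact, then $\J_\pm(S)$ is closed and
$\J_\pm(S)\cap\M_T$ is compact. See \cite[Appendix A.5]{BGP}.
\item[(F3)] There are linear maps $G_j^\pm:C_c^\infty(\M)\to C^\infty(\M)$ with
\[
P_jG_j^\pm f=f=G_j^\pm P_jf,\qquad \supp G_j^\pm f\subset\J_\pm(\supp f).
\]
They are continuous, so by (F2) for each compact $S$ there are $m$ and $C$ such
that $\|G_j^\pm f\|_{L^\infty(\M_T)}\leq C\|f\|_{C^m}$ whenever
$\supp f\subset S$. See \cite[Section 3.4]{BGP}.
\end{itemize}

The non-linear equation enters only through the following standard lemma.

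\begin{lemma}\label{lem_lin}
Suppose that $L_{V_1}=L_{V_2}$. Then $V_1=V_2$ on $\mho$, and for all complex
valued $h,f_1,f_2,f_3\in C_c^\infty(\mho)$,
\begin{equation}\label{identity}
\int_{\M_T}G_1^-h\,\prod_{k=1}^3G_1^+f_k\,dV_{\g}
=\int_{\M_T}G_2^-h\,\prod_{k=1}^3G_2^+f_k\,dV_{\g}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\mho)$ be real, and let $u_\epsilon$ be the small solution
of \eqref{nonlin} with potential $V_j$ and source $\epsilon f$. For $l>n/2$,
the functions in $C([0,T];H^l)$ supported in the compact set
$\J_+(\supp f)\cap\M_T$ form a Banach algebra of bounded functions. By the
energy estimate, the solution operator of the linear Cauchy problem, again
denoted by $G_j^+$, is bounded on this algebra. Hence
$u\mapsto\epsilon G_j^+f-G_j^+(u^3)$ is a contraction of a ball of radius
$O(|\epsilon|)$. Its fixed point is $u_\epsilon$, so
$u_\epsilon=\epsilon G_j^+f+O(|\epsilon|^3)$ uniformly.

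In particular $G_1^+f=G_2^+f$ on $\mho$, and by linearity this holds for
complex $f$ too. Taking $f=P_1u$ with $u\in C_c^\infty(\mho)$ gives $G_2^+f=u$
on $\mho$. Thus $P_2u=P_1u$ for all such $u$, and $V_1=V_2$ on $\mho$.

Next, multiply the equation for $u_\epsilon$ by $G_j^-h$, which vanishes near
$t=T$, and integrate by parts. This gives
\[
\int_\mho h\,L_{V_j}(\epsilon f)\,dV_{\g}
=\epsilon\int_{\M_T}f\,G_j^-h\,dV_{\g}
-\epsilon^3\int_{\M_T}G_j^-h\,(G_j^+f)^3\,dV_{\g}+O(|\epsilon|^5).
\]
The coefficients of $\epsilon^3$ yield \eqref{identity} for $f_1=f_2=f_3=f$.
Both sides of \eqref{identity} are symmetric and complex trilinear in
$f_1,f_2,f_3$, so the general case follows by polarization.
\end{proof}

Section~\ref{sec_go} provides the phases and amplitudes that replace the plane
waves of Section~\ref{sec_min}. In Section~\ref{sec_proof} we generate these
waves by sources in $\mho$ and insert them in \eqref{identity}.

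\section{Geometric optics}\label{sec_go}

\subsection{Optical coordinates}
The level sets of our phases are light cones with vertices on a timelike curve,
a classical choice that goes back to Temple \cite{Te}. The parameter $\theta$
moves this curve sideways.

\begin{lemma}\label{lem_coord}
Let $\gamma:[0,s_1]\to\M$ be a null geodesic with no point conjugate to
$\gamma(0)$, and let $0<s_0<s_1$. There are an interval
$I=(s_0-\delta,s_1+\delta)$, a ball $B\subset\R^n$ about the origin, and open
embeddings $F_\theta:I\times B\to\M$ depending smoothly on
$\theta\in[-\theta_0,\theta_0]$, with $F_0(s,0)=\gamma(s)$ and the following
properties.
\begin{itemize}
\item[(i)] In the coordinates $(s,z_1,\dots,z_n)=F_\theta^{-1}$, the function
$\phi_\theta=z_1$ satisfies $\nabla\phi_\theta=-\p_s$ and
$\langle d\phi_\theta,d\phi_\theta\rangle=0$.
\item[(ii)] The function $\psi=\p_\theta^2\phi_\theta|_{\theta=0}$, where the
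derivative is taken at a fixed point of $\M$, satisfies $\p_s\psi>0$ in the
coordinates $F_0^{-1}$.
\end{itemize}
The positive numbers $\delta$, $\theta_0$ and the ball $B$ may be decreased at
will.
\end{lemma}

\begin{proof}
Near $q=\gamma(0)$ choose an orthonormal frame $E_0,\dots,E_n$, with $E_0$
timelike, such that $\dot\gamma(0)=E_0+E_1$. Let $\mu_\theta$ be the integral
curve of $E_0$ with $\mu_\theta(0)=\exp_q(\theta E_2)$. For small $\theta$ and
$z$, define
\[
F_\theta(s,z)=\exp_{\mu_\theta(z_1)}(s\ell),\qquad
\ell=E_0+\Big(1-\sum_{k=2}^nz_k^2\Big)^{1/2}E_1+\sum_{k=2}^nz_kE_k.
\]
The curves $s\mapsto F_\theta(s,z)$ are null geodesics. So, as in the Gauss
lemma, if $\alpha$ is any of the parameters $\theta,z_1,\dots,z_n$, then
\[
\p_s\langle\p_sF,\p_\alpha F\rangle
=\tfrac12\,\p_\alpha\langle\p_sF,\p_sF\rangle=0.
\]
Evaluating at $s=0$, we find
\begin{gather}
\langle\p_sF,\p_sF\rangle=0,\qquad
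\langle\p_sF,\p_{z_1}F\rangle=-1,\qquad
\langle\p_sF,\p_{z_k}F\rangle=0\quad(k\geq2),\label{gauss1}\\
\langle\p_sF,\p_\theta F\rangle=z_2\quad\text{when }\theta=z_1=0.\label{gauss2}
\end{gather}

Let $\theta=0$, $z=0$ and $s\in[s_0,s_1]$. The vectors
$\p_sF,\p_{z_2}F,\dots,\p_{z_n}F$ are the images of $E_0+E_1,sE_2,\dots,sE_n$
under the differential of $\exp_q$ at $s\dot\gamma(0)$. They are independent,
as there are no conjugate points. By \eqref{gauss1} they are orthogonal to
$\dot\gamma(s)$, whereas $\p_{z_1}F$ is not. Hence $dF_0$ is invertible at
$(s,0)$. Also $\gamma$ is injective, since $t$ is strictly monotone along it.
Therefore $(\theta,s,z)\mapsto(\theta,F_\theta(s,z))$ is a diffeomorphism near
$\{0\}\times[s_0,s_1]\times\{0\}$. Now \eqref{gauss1} says that
$\langle\p_s,\cdot\,\rangle=-dz_1$ and that $\p_s$ is null, which is (i).

Put $\phi'=\p_\theta\phi_\theta|_{\theta=0}$. Differentiating
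$\phi_\theta(F_\theta(s,z))=z_1$ in $\theta$ gives
$\phi'=\langle\p_sF,\p_\theta F\rangle$, which equals $z_2$ on $\{z_1=0\}$ by
\eqref{gauss2}. So on $\gamma$ the covector $d\phi'$ is not a multiple of
$d\phi_0=dz_1$. Differentiating
$\langle d\phi_\theta,d\phi_\theta\rangle=0$ once and twice gives
\[
\langle d\phi_0,d\phi'\rangle=0,\qquad
\p_s\psi=-\langle d\phi_0,d\psi\rangle=\langle d\phi',d\phi'\rangle.
\]
A covector that is orthogonal to a non-zero null covector, and is not a
multiple of it, is spacelike. Thus $\p_s\psi>0$ on $\gamma([s_0,s_1])$, and
(ii) holds once $\delta$ and $B$ are small.
\end{proof}

\subsection{WKB approximation}\label{sec_wkb}
We work in the coordinates $F_\theta^{-1}$. By (i), for $\tau\in\R$,
\[
P_j(e^{i\tau\phi_\theta}a)=e^{i\tau\phi_\theta}(i\tau\mathcal Ta+P_ja),
\qquad \mathcal T=2\p_s+(\Box_{\g}\phi_\theta).
\]
Given $\eta\in C_c^\infty(B)$, the equation $\mathcal Ta_0=0$ is solved by
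\[
a_0=\eta(z)\rho_\theta(s,z),\qquad
\rho_\theta(s,z)=\exp\Big(-\frac12\int_{s_0}^s
(\Box_{\g}\phi_\theta)(s',z)\,ds'\Big)>0,
\]
and $a_0$ does not involve the potential. For $k\geq1$, define $a_k$ by the
ordinary differential equations
\begin{equation}\label{transport}
\mathcal Ta_k=-P_ja_{k-1},\qquad a_k|_{s=s_0}=0.
\end{equation}
The $a_k$ are smooth in $(\theta,s,z)$ and vanish for $z\notin\supp\eta$. For
any $N$, the function
\begin{equation}\label{wkb}
v_j=e^{i\tau\phi_\theta}\sum_{k=0}^N(i\tau)^{-k}a_k
\qquad\text{satisfies}\qquad
P_jv_j=(i\tau)^{-N}e^{i\tau\phi_\theta}P_ja_N.
\end{equation}
The terms with $k\geq1$ serve only to make the remainder small. Their values
will play no role.

\section{Proof of Theorem~\ref{t2}}\label{sec_proof}

From now on $L_{V_1}=L_{V_2}$, so that $V_1=V_2$ on $\mho$ by
Lemma~\ref{lem_lin}.

\subsection{Source terms}
Our waves are defined only on a finite tube. We cut them off at both ends. The
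first cut produces the source, and the second is harmless in any region that it
cannot influence.

\begin{lemma}\label{lem_source}
Let $\gamma:[0,s_1]\to\M$, $s_1>1$, be a future pointing null geodesic with no
point conjugate to $\gamma(0)$. Let $\Omega\subset\mho$ be an open
neighbourhood of $\gamma(0)$, and let $K$ be a closed set with $\J_-(K)=K$ and
$\gamma(s_1)\notin K$. Then we can choose $s_0\in(0,1)$, coordinates as in
Lemma~\ref{lem_coord}, and $\chi\in C_c^\infty(I)$ equal to $1$ on $[s_0,s_1]$,
with the following property. For each $\eta\in C_c^\infty(B)$ there are sources
$f_{\theta,\tau}\in C_c^\infty(\Omega)$ such that, for both $j=1$ and $j=2$,
\begin{equation}\label{asymp}
G_j^+f_{\theta,\tau}=e^{i\tau\phi_\theta}A_\theta+O(|\tau|^{-1})
\quad\text{on }K\cap\M_T,\qquad
A_\theta=\chi(s)\eta(z)\rho_\theta(s,z).
\end{equation}
Here $A_\theta$ is extended by zero, and the error is uniform on $K\cap\M_T$
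for $|\theta|\leq\theta_0$ and real $\tau$ with $|\tau|\geq1$. The same holds
with time reversed, that is, for past pointing $\gamma$, with $\J_+(K)=K$ and
with $G_j^-$ in place of $G_j^+$.
\end{lemma}

\begin{proof}
Choose $s_0\in(0,1)$ with $\gamma(s_0)\in\Omega$. Take $\delta$, $B$ and
$\theta_0$ so small that $F_\theta$ maps $\{|s-s_0|<\delta\}$ into $\Omega$ and
$\{|s-s_1|<\delta\}$ into $\M\setminus K$, and fix $\chi$. With $v_j$ as in
\eqref{wkb}, the function $\chi v_j$ is in $C_c^\infty(\M)$, and
\[
P_j(\chi v_j)=[\Box_{\g},\chi]v_j+\chi P_jv_j=f_{\theta,\tau}+e_j+\chi P_jv_j,
\]
where $f_{\theta,\tau}$ and $e_j$ are the parts of the commutator term
supported in $\{s\leq s_0\}$ and in $\{s\geq s_1\}$. As $V_1=V_2$ on $\Omega$,
induction in \eqref{transport} shows that $v_1=v_2$ for $|s-s_0|<\delta$. So
$f_{\theta,\tau}\in C_c^\infty(\Omega)$ does not depend on $j$. By (F3),
\[
G_j^+f_{\theta,\tau}=\chi v_j-G_j^+e_j-G_j^+(\chi P_jv_j).
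\]
The first term on the right is $e^{i\tau\phi_\theta}A_\theta+O(|\tau|^{-1})$.
The second vanishes on $K$, because $\supp e_j$ does not meet $K=\J_-(K)$. In
the third, $\chi P_jv_j$ is supported in a compact set independent of $N$,
$\theta$ and $\tau$, and its $C^m$ norm is $O(|\tau|^{m-N})$ by \eqref{wkb}.
Taking $m$ from (F3) and $N=m+1$ gives \eqref{asymp}. The time reversed case is
identical.
\end{proof}

\subsection{Three-parameter family of sources}
We need a ray from $\mho$ to a given point $p$, and a receiver that sees $p$
but does not see the place where this ray is cut off.

\begin{lemma}\label{lem_rays}
Let $p\in\D\setminus\mho$. There are $s_1>1$, a future pointing null geodesic
$\gamma_-:[0,s_1]\to\M$ and a past pointing null geodesic
$\gamma_+:[0,s_1]\to\M$ such that
\[
\gamma_\pm(0)\in\mho,\qquad\gamma_\pm(1)=p,\qquad
\gamma_+(0)\notin\J_+(\gamma_-(s_1)),
\]
and neither geodesic has a point conjugate to its initial point.
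\end{lemma}

\begin{proof}
Note that $0<t(p)<T$. Choose $y\in\mathcal O$ such that the line
$(0,T)\times\{y\}$ meets $\J_-(p)$. By (F2), this line has a last point $q_-$
in $\J_-(p)$. We have $q_-\in\mho$, so $q_-\neq p$, and $q_-\not\ll p$ since
$\ll$ is open. By (F1), a null geodesic $\gamma_-$ runs from $q_-$ to $p$.

The set of $y\in\mathcal O$ with $p\ll(t,y)$ for some $t<T$ is open and
non-empty. As $\dim M\geq2$, it contains a point $y$ that lies outside the
projection to $M$ of the maximal extension of $\gamma_-$. Let $q_+$ be the
first point of $(0,T)\times\{y\}$ in $\J_+(p)$. As before, $p\not\ll q_+$, and
a past pointing null geodesic $\gamma_+$ runs from $q_+$ to $p$. No point $x$
of $\gamma_-$ beyond $p$ satisfies $x\pr q_+$. For otherwise there would be a
causal curve from $p$ to $q_+$ that begins with a segment of $\gamma_-$. By
(F1) it would be a geodesic, and $q_+$ would lie on the extension of
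$\gamma_-$.

Now let $\gamma_\pm(0)\in\mho$ be a point of $\gamma_\pm$ strictly between
$q_\pm$ and $p$, and parametrize so that $\gamma_\pm(1)=p$. For $0<s\leq1$ we
have $q_-\not\ll\gamma_-(s)$, since $q_-\not\ll p$. So by (F1) the interior
point $\gamma_-(0)$ of the segment from $q_-$ to $\gamma_-(s)$ is not conjugate
to $\gamma_-(s)$. The same argument applies to $\gamma_+$. By continuity there
are no conjugate points for $0<s\leq s_1$ either, if $s_1>1$ is close to $1$.
Finally, $\gamma_+(0)\pr q_+$, so $\gamma_-(s_1)\pr\gamma_+(0)$ is excluded by
the previous paragraph.
\end{proof}

Fix $p\in\D\setminus\mho$ and geodesics $\gamma_\pm$ as in
Lemma~\ref{lem_rays}. We first choose the receiver. Apply the time reversed
form of Lemma~\ref{lem_source} to $\gamma_+$, with
\[
\Omega=\mho\setminus\J_+(\gamma_-(s_1)),\qquad K=\J_+(p).
\]
Here $\gamma_+(s_1)\notin K$ because $t(\gamma_+(s_1))<t(p)$. If $\eta(0)=1$,
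then $A_0(p)>0$. So for one sufficiently large $\tau$, the source
$h=f_{0,\tau}\in C_c^\infty(\Omega)$ satisfies
\begin{equation}\label{receiver}
G_1^-h(p)\neq0,\qquad\gamma_-(s_1)\notin\J_-(\supp h).
\end{equation}
This $h$ is fixed for the rest of the proof.

Next apply Lemma~\ref{lem_source} to $\gamma_-$, with $\Omega=\mho$ and
$K=\J_-(\supp h)$, as \eqref{receiver} permits. All coordinates, phases and
amplitudes below belong to $\gamma_-$. Given $\eta\in C_c^\infty(B)$ and a real
$\lambda\neq0$, we take, for small $\theta>0$,
\[
f_1=f_{\theta,\tau},\qquad f_2=f_{-\theta,\tau},\qquad f_3=f_{0,-2\tau},
\qquad\text{where }\tau=\lambda/\theta^2.
\]
By Taylor's formula,
$\tau(\phi_\theta+\phi_{-\theta}-2\phi_0)\to\lambda\psi$ uniformly on
$\supp A_0$ as $\theta\to0$. Hence \eqref{asymp} gives, for both $j=1$ and
$j=2$,
\begin{equation}\label{limit}
\prod_{k=1}^3G_j^+f_k
=e^{i\tau(\phi_\theta+\phi_{-\theta}-2\phi_0)}A_\theta A_{-\theta}A_0
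+O(\theta^2)\longrightarrow e^{i\lambda\psi}A_0^3
\end{equation}
uniformly on the compact set $K\cap\M_T$.

\subsection{Recovery of $V$}
Both functions $G_j^-h$ are supported in $K$, so \eqref{limit} allows us to
pass to the limit in \eqref{identity}. With $w=G_1^-h-G_2^-h$, the result is
\[
\int_{\M_T}w\,A_0^3\,e^{i\lambda\psi}\,dV_{\g}=0.
\]
The integral may be taken over all of $\M$. Indeed, $w=0$ for $t\geq T$, and
$A_0=0$ for $t\leq0$, since the tube $F_0(I\times B)$ consists of future
pointing rays that start in $\mho$. In the coordinates $F_0^{-1}$ we thus have
\[
\int_B\eta(z)^3\Big(\int_IW(s,z)\,e^{i\lambda\psi(s,z)}\,ds\Big)dz=0,
\qquad W=w\,\chi^3\rho_0^3\,|\det\g|^{1/2}.
\]
The inner integral is continuous in $z$, and $\eta\in C_c^\infty(B)$ is
arbitrary. So the inner integral vanishes for every $z\in B$ and every
$\lambda\neq0$, and by continuity also for $\lambda=0$.

Fix $z$. By (ii) in Lemma~\ref{lem_coord}, we can use $\psi$ in place of $s$ as
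the variable of integration. The inner integral is then the Fourier transform
of the smooth, compactly supported function $W/\p_s\psi$. It follows that
$W=0$, and so $w=0$ in the neighbourhood $F_0((s_0,s_1)\times B)$ of $p$. In
this neighbourhood,
\[
0=h-h=P_1G_1^-h-P_2G_2^-h=(V_1-V_2)\,G_1^-h.
\]
By \eqref{receiver}, $V_1(p)=V_2(p)$. As $p\in\D\setminus\mho$ was arbitrary
and $V_1=V_2$ on $\mho$, Theorem~\ref{t2} is proved. Theorem~\ref{t1} is a
special case. \qed

\end{document}
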